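# Excluded minors for the ribbon graphs of links in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moffatt proved that the ribbon graphs of link diagrams, which are the ribbon graphs with a plane partial dual, are characterised by excluded minors with at most three edges. We extend this bound to every genus. Each excluded minor for having a partial dual of Euler genus at most $k$ has $O(k^3)$ edges. Pseudoline arrangements give $2^{\Omega(k^2)}$ excluded minors with $\Omega(k^2)$ edges. We also prove that, for every $k$, the delta-matroids with a twist of width at most $k$ have finitely many excluded minors.

## 1. Introduction

Ribbon graph minors and Chmutov's partial duals $G^A$ are as in [15]. Write $\gamma(G)$ for the Euler genus, summed over components, and put
$$\mu(G)=\min_{A\subseteq E(G)}\gamma(G^A).$$
This parameter does not increase under taking minors [15]. Let $\mathcal X_k$ be the set of minor-minimal ribbon graphs with $\mu>k$, and let $f(k)$ be the supremum of their numbers of edges. Thus $\mu(G)\le k$ if and only if $G$ has no minor in $\mathcal X_k$.

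### Previous results

* A ribbon graph represents a link diagram exactly when $\mu=0$. The main theorem of Moffatt [15] is that $\mathcal X_0=\{B_{\bar1},B_3,\theta_t\}$. Moffatt [16] also determined $\mathcal X_1$.
* Gitler, Rodríguez-Martínez and Rodríguez Sánchez [11] treated $k=2$ under an extra hypothesis: two graphs derived from the intersection graph of each partially dual bouquet must be triangle-free.
* Cavallaro, Kawarabayashi and Kreutzer [3] proved that the digraphs with an Eulerian embedding in a fixed surface are well-quasi-ordered by strong immersion. Through medial digraphs, this shows that $\mathcal X_k$ has finitely many orientable members. It gives no bound on their size.
* For delta-matroids with a twist of width at most $k$, the excluded minors were found by Duchamp [7] for $k=0$, and by Chun, Hall, Merino, Moffatt and Noble [4] for $k=1$.

For $k\ge2$, I know of no earlier upper bound on $f(k)$, and of no finiteness theorem for delta-matroids.

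### New results

Put
$$b(k)=\binom{k+5}{4}-\binom{k+3}{2}+1 .$$

**Theorem 1.** *The set $\mathcal X_k$ is finite for every $k\geq 0$. Moreover:*

*(a) $f(k)\le b(k)$;*

*(b) $f(k)=O(k^3)$;*

*(c) $\mathcal X_k$ has orientable members with $\binom{2\lfloor k/2\rfloor+3}{2}$ edges. There are $2^{\Omega(k^2)}$ of them, even up to partial duality.*

For $k=0$, the bounds in (a) and (c) both equal $3$. The theorem of [15] therefore reduces to an inspection of the ribbon graphs with at most three edges. In the first open case we get $10\le f(2)\le26$, with no extra hypothesis.

**Corollary 2.** *A ribbon graph is the all-A ribbon graph of a checkerboard colourable link diagram on the closed orientable surface of genus $g$ if and only if it has no minor that is $B_{\bar1}$ or an orientable member of $\mathcal X_{2g}$. The largest of these excluded minors has at least $\binom{2g+3}2$ edges, at most $b(2g)$ edges, and $O(g^3)$ edges.*

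**Theorem 3.** *Every excluded minor for the class of delta-matroids with a twist of width at most $k$ has at most $(2^{2k+3}+1)/3$ elements. If it is representable over a field, it has at most $b(k)$ elements.*

We do not list $\mathcal X_k$ for $k\ge2$, and we leave open the growth of $f(k)$ between quadratic and cubic.

### Sources of the methods

The recursion in Corollary 6 is in the spirit of the bound of Geelen, Gerards, Robertson and Whittle for branch-width [10]. The dimension count in Section 3 is a form of Lovász's multilinear method [14], which Kratsch and Wahlström [13] applied to cuts. The study of minimal maps through lens-free medial graphs goes back to Steinitz and to Schrijver [20].

## 2. Four quadrants

### Delta-matroids

We follow [5]. Let $D=(E,\mathcal F)$ be a delta-matroid. Its largest and its smallest feasible sets are the bases of matroids $D_{\max}$ and $D_{\min}$. The *width* $\operatorname{wd}(D)$ is the difference of their ranks. The *twist* $D*A$ has feasible sets $F\triangle A$ for $F\in\mathcal F$. Put $\mu(D)=\min_A\operatorname{wd}(D*A)$.

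A ribbon graph $G$ has a delta-matroid $D(G)$ on $E(G)$. By [1, 5], the map $G\mapsto D(G)$ commutes with deletion and contraction, and
$$
\begin{gathered}
D(G^A)=D(G)*A,\qquad \operatorname{wd}D(G)=\gamma(G),\\
D(G)_{\min}=M(G),\qquad D(G)_{\max}=M(G^*)^*.
\end{gathered}\tag{1}
$$
Here $M(G)$ is the cycle matroid and $G^*$ is the geometric dual.

Call $D$ *critical* if $\mu(D\setminus e)<\mu(D)$ and $\mu(D/e)<\mu(D)$ for every $e$. Call it *optimal* if $\operatorname{wd}(D)=\mu(D)$. We use the same words for ribbon graphs.

Excluded minors for the property $\mu\le k$ are critical. Minors of twists are twists of minors, so twisting preserves criticality and preserves being an excluded minor. A critical delta-matroid has no loop or coloop, since removing one does not change $\mu$.

Let $E^*=\{e^*:e\in E\}$ be a disjoint copy of $E$, with $e^{**}=e$. A *subtransversal* is a subset of $E\cup E^*$ containing no pair $\{e,e^*\}$. For $P\subseteq E$ put $T_P=P\cup(E\setminus P)^*$. For subtransversals define
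$$\rho(S)=\max_{F\in\mathcal F}|S\cap T_F|,\qquad \rho(x\mid S)=\rho(S+x)-\rho(S).$$
Bouchet [2] proved that $\rho$ is the rank function of a 2-matroid. This means the following.

* **(R1)** On the subsets of any subtransversal, $\rho$ is a matroid rank function. In particular, $\rho(x\mid S)\in\{0,1\}$, and it does not increase when $S$ grows.
* **(R2)** If $e,e^*\notin S$, then $\rho(e\mid S)+\rho(e^*\mid S)\ge1$.

The matroid on $E$ given by (R1) is $D_{\max}$. The one on $E^*$ is a copy of $(D_{\min})^*$.

Define
$$\lambda(S)=\rho(S)+\rho(S^*)-|S|=\max_F|S\cap T_F|-\min_F|S\cap T_F| .$$
On subsets of $E$, the function $\lambda$ is nonnegative and submodular, with $\lambda(\emptyset)=0$ and $\lambda(E)=\operatorname{wd}(D)$. For $X\subseteq E-e$,
$$\lambda(X+e)-\lambda(X)=\rho(e\mid X)+\rho(e^*\mid X^*)-1. \tag{2}$$

Put $\omega(P)=\lambda(T_P)$. Since $|T_P\cap T_F|=|E|-|P\triangle F|$, we have
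$$\omega(P)=\operatorname{wd}(D*P)=\omega(E\setminus P).$$

**Lemma 4.** *If $P\subseteq Y\subseteq E$, then $\omega(Y)-\omega(P)\le2(\lambda(Y)-\lambda(P))$.*

*Proof.* It suffices to treat $Y=P+e$. Put $S=P\cup(E\setminus Y)^*$, so that $T_Y=S+e$ and $T_P=S+e^*$. Then
$$\omega(Y)-\omega(P)=[\rho(e\mid S)-\rho(e^*\mid S)]+[\rho(e^*\mid S^*)-\rho(e\mid S^*)].$$
By (R2) and then (R1), the first bracket is at most $2\rho(e\mid S)-1\le2\rho(e\mid P)-1$. Likewise the second is at most $2\rho(e^*\mid P^*)-1$. Now apply (2). ∎

Suppose that $e$ is not a coloop. Let $P\subseteq E-e$ and $S=P\cup(E\setminus(P+e))^*$. Since $\rho(\{e^*\})=1$, (R1) shows that the ranks of $S$ and $S^*$ in $D\setminus e$ are $\rho(S+e^*)-1$ and $\rho(S^*+e^*)-1$. Hence
$$\omega(P+e)=\operatorname{wd}((D\setminus e)*P)+1+\rho(e\mid S)-\rho(e^*\mid S). \tag{3}$$
Taking $P=E-e$ gives
$$\operatorname{wd}(D)\le\operatorname{wd}(D\setminus e)+2, \tag{4}$$
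and this also holds when $e$ is a coloop.

### The main lemma

**Lemma 5.** *Let $D$ be critical and optimal, of width $w$, and let $e\in E$. There are partitions $(P_1,P_2)$ and $(P_1',P_2')$ of $E-e$, possibly with empty parts, such that:*

*(i) $\lambda(P_i+e)\le w$ and $\lambda(P_i'+e)\le w$ for $i=1,2$;*

*(ii) each of the four **quadrants** $Q=P_i\cap P_j'$ satisfies*
$$\lambda(Y\cap Q)<\lambda(Y)\qquad\text{whenever } e\in Y\subseteq E.$$

*For $P_1$ we may take any set with $\operatorname{wd}((D\setminus e)*P_1)<w$.*

*Proof.* Call $X\subseteq E$ *convex* if $\lambda(Y)\ge\lambda(X)$ whenever $X\subseteq Y\subseteq E$. If $X$ is convex, then submodularity gives
$$\lambda(Y\cap X)\le\lambda(Y)+\lambda(X)-\lambda(Y\cup X)\le\lambda(Y)\quad\text{for all }Y\subseteq E. \tag{5}$$

By criticality there is $P_1\subseteq E-e$ with $\operatorname{wd}((D\setminus e)*P_1)\le w-1$. Its complement $P_2$ in $E-e$ has the same property. Let $P$ be either of these sets. By (3),
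$$w\le\omega(P+e)\le w+\rho(e\mid S)-\rho(e^*\mid S)\le w+1 .$$
Thus $\rho(e\mid S)\ge\rho(e^*\mid S)$. By (R2) we get $\rho(e\mid S)=1$, and so $\rho(e\mid P)=1$.

For $Y\supseteq P+e$, Lemma 4 gives
$$2(\lambda(Y)-\lambda(P+e))\ge\omega(Y)-\omega(P+e)\ge-1.$$
Since $\lambda$ is integer-valued, $P+e$ is convex.

The twist $D*E$ is also critical and optimal. Its rank function is $S\mapsto\rho(S^*)$, so it has the same function $\lambda$. The same argument for $D*E$ gives a partition $(P_1',P_2')$ of $E-e$ such that each $P_j'+e$ is convex and $\rho(e^*\mid (P_j')^*)=1$.

Statement (i) follows from convexity and $\lambda(E)=w$. For (ii), two applications of (5) give $\lambda((Y\cap Q)+e)\le\lambda(Y)$. By (R1),
$$\rho(e\mid Y\cap Q)=\rho(e^*\mid(Y\cap Q)^*)=1.$$
So (2) gives $\lambda((Y\cap Q)+e)=\lambda(Y\cap Q)+1$. ∎

**Corollary 6.** *If $D$ is critical and optimal, then $|Y|\le(4^{\lambda(Y)}-1)/3$ for every $Y\subseteq E$.*

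*Proof.* If $e\in Y$, then $Y-e$ is the union of four sets with smaller values of $\lambda$. In particular, $\lambda(Y)=0$ forces $Y=\emptyset$. The bound follows by induction on $\lambda(Y)$. ∎

We also need a dual form of Lemma 5(ii). Let $r_1,r_2$ be the rank functions of $D_{\min}$ and $(D_{\max})^*$, and put
$$\nu(Z)=|Z|-r_1(Z)-r_2(Z).$$
The formula for the rank function of a dual matroid gives $\nu(Z)=w-\lambda(E\setminus Z)$. Therefore each quadrant $Q$ of $e$ satisfies
$$\nu(E\setminus Q)>\nu(Z)\qquad\text{for all }Z\subseteq E\setminus(Q+e). \tag{6}$$

## 3. Proofs of Theorem 3 and Theorem 1(a)

Call $D$ *linear* if, for each twist $D'$ of $D$, the matroids $D'_{\min}$ and $D'_{\max}$ are representable over a common field. By (1), every $D(G)$ is linear.

Representable delta-matroids are also linear. Up to twisting, their feasible sets index the nonsingular principal submatrices of a symmetric or skew-symmetric matrix $A$. Label the columns of $(A\mid I)$ by $E\cup E^*$. The kernel of this matrix is totally isotropic for the form $\sum_e(u_ev_{e^*}\mp u_{e^*}v_e)$. So a subtransversal avoiding $e$ and $e^*$ cannot span both of these columns. Every linearly independent subtransversal therefore extends to a column basis of the form $T_F$, and $T_F$ is a basis exactly when $F$ is feasible. Hence $\rho$ is column rank, and all the matroids in (R1) are representable over the same field.

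**Lemma 7.** *Let $D$ be linear, critical and optimal, of width $w$. Then $|E|\le\binom{w+3}4$. If some element has at most two nonempty quadrants, then*
$$|E|\le\binom{w+3}4-\binom{w+1}2+1.$$

*Proof.* Let $U$ be the matroid union of $D_{\min}$ and $(D_{\max})^*$. By the matroid union theorem [18], the nullity of a set $Z$ in $U$ is $\max_{Z'\subseteq Z}\nu(Z')$. In particular, $E$ has nullity $w$.

The union of two matroids representable over an infinite field is representable over that field [19]. After extending the field if necessary, we may therefore represent $U$ by a matrix over a field $\mathbb F$. Its kernel $\mathcal K\subseteq\mathbb F^E$ has dimension $w$.

Let $Q$ be a quadrant of $e$. By (6), removing $e$ from $E\setminus Q$ lowers its nullity. So some $h_Q\in\mathcal K$ vanishes on $Q$ and has $h_Q(e)=1$. The quadrants cover $E-e$, so the coordinatewise product of the four vectors $h_Q$ is the indicator vector of $e$.

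This holds for every $e$. Hence coordinatewise multiplication defines a surjection
$$\operatorname{Sym}^4\mathcal K\longrightarrow\mathbb F^E,$$
which proves the first bound.

Now suppose that two quadrants $Q,Q'$ cover $E-e$. The kernel of the surjection $\operatorname{Sym}^4\mathcal K\to\mathbb F^{E-e}$ then contains $h_Qh_{Q'}\operatorname{Sym}^2\mathcal K$. The symmetric algebra is an integral domain, so this subspace has dimension $\binom{w+1}2$. The second bound follows. ∎

*Proof of Theorem 3 and Theorem 1(a).* Let $D$ be an excluded minor for $\mu\le k$, and fix $e\in E$. Twist $D$ so that $\operatorname{wd}(D\setminus e)\le k$. By (4), $\operatorname{wd}(D)\le k+2$. So $\mu(D)$ is $k+1$ or $k+2$.

Suppose that $\mu(D)=k+2$. Then $D$ is optimal, and in Lemma 5 we may take $P_1=\emptyset$. So $E-e$ is the union of two quadrants, each with $\lambda\le k+1$. Corollary 6 gives
$$|E|\le1+\tfrac23(4^{k+1}-1)=\tfrac13(2^{2k+3}+1).$$
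If $D$ is linear, Lemma 7 gives $|E|\le b(k)$.

Suppose that $\mu(D)=k+1$, and pass to an optimal twist. Corollary 6 gives $|E|\le(4^{k+1}-1)/3$. If $D$ is linear, Lemma 7 gives $|E|\le\binom{k+4}4\le b(k)$.

This proves Theorem 3. If $G\in\mathcal X_k$, then $D(G)$ is a linear excluded minor, so $|E(G)|\le b(k)$. Members of $\mathcal X_k$ have no isolated vertices, so $\mathcal X_k$ is finite. ∎

## 4. Shadows, links and pseudolines

A *shadow* is a 4-regular graph in which the four half-edges at each vertex are divided into two *opposite* pairs. We allow components that are circles without vertices, and we call the vertices *crossings*. The other two pairings of the half-edges at a crossing are its *smoothings*.

A *state* $s$ chooses a smoothing at each crossing, and so produces a set of $|s|$ circles. The state $\bar s$ makes the other choice at every crossing. Attach a black disc to each circle of $s$ and a white disc to each circle of $\bar s$. The result is a closed surface $\Sigma_s$, in which opposite half-edges are geometrically opposite. It carries a ribbon graph $G_s$, with a vertex for each black disc and an edge for each crossing.

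We use the standard medial graph correspondence [8].

* Every ribbon graph is $G_s$ for a state $s$ of its medial shadow.
* Changing $s$ on a set $A$ of crossings gives the partial dual $G_s^A$.
* Deleting and contracting an edge correspond to the two smoothings of its crossing.

So $\mu$ and criticality depend only on the shadow. If a shadow $H$ has $n$ crossings and $c$ components, Euler's formula gives
$$\mu(H)=2c+n-\max_s\,(|s|+|\bar s|). \tag{7}$$

**Proposition 8.** *Let $m\ge3$ be odd, and let $H$ be the shadow of a simple arrangement of $m$ pseudolines in the projective plane. Then $\mu(H)=m-1$, and the ribbon graphs of $H$ are orientable. Every shadow $H'$ obtained by smoothing one crossing of $H$ has $\mu(H')\le m-3$.*

*Proof.* In any $\Sigma_s$, the pseudolines are $m$ closed curves, and any two cross transversally exactly once. Their sum bounds the black discs, so it is zero in $H_1(\Sigma_s;\mathbb F_2)$. Each curve therefore has self-intersection number $m-1\equiv0\pmod 2$. Their intersection matrix has zeros on the diagonal and ones elsewhere, so it has rank $m-1$ over $\mathbb F_2$. Hence
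$$\gamma(G_s)=\dim H_1(\Sigma_s;\mathbb F_2)\ge m-1.$$

The arrangement has $n=\binom m2$ crossings and $n+1$ faces. Let $H'$ be obtained by smoothing a crossing $v$, and take a pseudoline through $v$. Its neighbourhood is a Möbius band, so we can perturb it to a curve $\ell$ that crosses it only at $v$. We can make $\ell$ pass through either pair of opposite angles at $v$. Choose the pair for which the two smoothed arcs avoid $\ell$.

The curve $\ell$ meets $H$ in $v$ and in $m-2$ further points. So it meets at most $m-1$ open faces. Its complement is an open disc, and we checkerboard colour the regions into which $H$ divides this disc. Let $s$ be the state of $H'$ that follows the black corners. Then $\bar s$ follows the white corners.

Each face missed by $\ell$ contributes a circle to $s$ or to $\bar s$, and these circles avoid $\ell$. Since $m-2\ge1$, each of the two states also has a circle meeting $\ell$. Therefore
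$$|s|+|\bar s|\ge(n+1)-(m-1)+2=n-m+4 .$$
The shadow $H'$ is connected, because each of its crossings lies on a pseudoline avoiding $v$, and these pseudolines pairwise meet. By (7),
$$\mu(H')\le2+(n-1)-(n-m+4)=m-3.$$

It now follows from (4) that $\mu(H)=m-1$. In a surface $\Sigma_s$ attaining this minimum, the pseudolines span the first homology. Its intersection form is therefore alternating, so the surface is orientable. Partial duality preserves orientability [8]. ∎

*Proof of Theorem 1(c).* Take $m=2\lfloor k/2\rfloor+3$, so that $m-3\le k<m-1$. By Proposition 8, every ribbon graph of $H$ is an orientable member of $\mathcal X_k$ with $\binom m2$ edges.

There are $2^{\Omega(m^2)}$ simple marked arrangements of $m$ pseudolines. Each is determined by its local sequences, which record the order in which each pseudoline meets the others [9, Chapter 6]. The abstract shadow determines these sequences once we label the pseudolines and choose a starting point and a direction on each. So a shadow arises from at most $m!\,(2m)^m$ marked arrangements, and there are $2^{\Omega(m^2)}$ non-isomorphic shadows. Ribbon graphs with non-isomorphic shadows are not partial duals. ∎

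*Proof of Corollary 2.* We argue as in [15, Proposition 3.1]. The all-A ribbon graph of a link diagram is $G_s$, where $s$ is the all-A state of its shadow. Suppose the diagram is checkerboard coloured on the orientable surface of genus $g$, and let $t$ be the state following the black regions. Then $\Sigma_t$ is obtained by capping off a regular neighbourhood of the shadow. So it is orientable, of total genus at most $g$. Hence $G_s$ is orientable and $\mu(G_s)\le2g$.

Conversely, suppose that $G_s$ is orientable and that $\gamma(G_t)\le2g$ for some state $t$. Attach tubes to the white discs of $\Sigma_t$ to obtain a connected orientable surface of genus $g$. Then choose the overpass at each crossing so that its A-smoothing is the one in $s$.

So the class in the corollary consists of the orientable ribbon graphs with $\mu\le2g$. Orientability is equivalent to having no $B_{\bar1}$ minor [15]. The size bounds are those of Theorem 1, whose part (b) we prove next. ∎

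## 5. The cubic bound

We will divide a critical shadow with $\mu=w$ into $O(w)$ planar pieces, each with $O(w)$ ends. We first bound the size of such a piece.

### 5.1 Tangles

A *tangle* in a shadow is a connected subgraph together with the remaining half-edges at its crossings, called its *ends*. It must be drawn in a disc, with the ends on the boundary and with opposite half-edges geometrically opposite. Its *strands* are the curves that go straight through each crossing. A *triangle move* is the shadow of the third Reidemeister move.

We use Steinitz's lens lemma; see [12, §13.1], and [6] for discs.

> If a strand of a tangle crosses itself, or two strands cross more than once, then a sequence of triangle moves produces an interior face that is a monogon or a bigon.

**Lemma 9.** *In a critical shadow, a tangle with $2m$ ends has at most $\binom m2$ crossings.*

*Proof.* At a corner of a face, call a smoothing *inner* if it joins the two sides of that corner, and *outer* otherwise. We use (7), together with the fact that re-pairing four ends changes the number of circles by at most one.

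*Monogons.* Take the outer smoothing at the crossing of a monogon. This lowers both $n$ and $\max(|s|+|\bar s|)$ by one, and preserves $c$. So it preserves $\mu$.

*Bigons.* Let the two crossings of a bigon have external half-edges $1,2$ and $3,4$, in cyclic order. The smoothings give these pairings:

* two inner smoothings give $\{12,34\}$ and a circle;
* two outer smoothings give $\{14,23\}$;
* a mixed choice gives $\{12,34\}$ and no circle.

Replacing a mixed choice by an unmixed one gains a circle in one of $s,\bar s$ and loses at most one in the other. So the maximum in (7) is attained by an unmixed choice. It follows that replacing the bigon by a single crossing preserves $\mu$. This replacement is an outer smoothing of one crossing.

Thus a critical shadow has neither a monogon nor a bigon.

*Triangles.* Let the three crossings of a triangle have external half-edges $1,2$ and $3,4$ and $5,6$, in cyclic order. Three inner smoothings give $\alpha=\{12,34,56\}$ and a circle. Three outer smoothings give $\beta=\{23,45,61\}$.

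Up to symmetry, a mixed choice and its opposite give $\alpha$ and $\{12,36,45\}$, with no circle. The latter pairing differs from $\beta$ by re-pairing four ends. So again the maximum is attained by an unmixed choice. An unmixed choice and its opposite contribute $\alpha$, $\beta$ and one circle, both before and after a triangle move. Hence triangle moves preserve $\mu$.

They also preserve criticality. Let $H$ and $H'$ differ by a triangle move, with $H'$ critical, and smooth one crossing of $H$.

* If the crossing is outside the triangle, the smoothing commutes with the move.
* The outer smoothing at the crossing $12$ gives the same shadow as the outer smoothing of $H'$ at its crossing $45$.
* The inner smoothing at $12$ creates a bigon. Reducing the bigon leaves the arc $12$ and one crossing with ends $3,4,5,6$. This shadow is also obtained from $H'$ by the outer smoothings at $23$ and $61$.

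The other crossings of the triangle are symmetric. In each case the result has the same $\mu$ as a shadow obtained from $H'$ by at least one smoothing. So $H$ is critical.

By the lens lemma, no strand of the tangle crosses itself, and no two strands cross twice. A closed strand would cross some other strand a positive even number of times, so there is none. Hence there are $m$ strands and at most $\binom m2$ crossings. ∎

### 5.2 There is no long annulus

From now on, $G$ is a connected, critical, optimal ribbon graph with $n\ge1$ edges. We view it as cellularly embedded in a closed surface $\Sigma$ of Euler genus $w\ge1$. By (1), the functions $r_1$ and $r_2$ are the rank functions of $M(G)$ and $M(G^*)$, and
$$\lambda(X)=|X|+2-c(G\setminus X)-c(G^*\setminus X), \tag{8}$$
where $c$ counts components.

Call a family of vertex-disjoint cycles of $G$ *parallel* if two of them bound an annulus in $\Sigma$ and the others are noncontractible curves of that annulus. Put $L=8w+29$.

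**Lemma 10.** *The graph $G$ does not have $L$ parallel cycles.*

*Proof.* Put $t=2w+7$, so that $L=4t+1$. Suppose that $C_1,\dots,C_L$ are parallel, in this order. Let $J$ be the subgraph in the closed annulus between $C_1$ and $C_L$. Capping the annulus with two discs embeds $J$ cellularly in the sphere. So $J$ is a connected plane graph.

Choose an edge $e$ of $C_{2t+1}$. The *left bands* are the subgraphs in the closed annuli between $C_{2i-1}$ and $C_{2i}$, for $1\le i\le t$. The *right bands* are those between $C_{2i}$ and $C_{2i+1}$, for $t<i\le2t$. The bands are connected and pairwise vertex-disjoint, and none contains $e$.

**Step 1: all but at most six bands have a connected cycle matroid.**

Let $K$ and $K'$ be the components of $M(J)$ containing $C_1$ and $C_L$; possibly $K=K'$. The set $X=E(J)\setminus(K\cup K')$ is a separator of $M(J)$. By plane duality,
$$|X|+2-c(J\setminus X)-c(J^*\setminus X)=0.$$
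A component of $J\setminus X$ containing neither $C_1$ nor $C_L$ is a component of $G\setminus X$. Counting also the component that contains $C_1$, we get $c(G\setminus X)\ge c(J\setminus X)-1$.

Likewise, a component of $J^*\setminus X$ containing neither cap is a component of $G^*\setminus X$, and $c(G^*\setminus X)\ge c(J^*\setminus X)-1$. By (8), $\lambda(X)\le2$. So $|X|\le5$ by Corollary 6, and at most five bands contain an edge of $X$.

If $K\ne K'$, then a band that avoids $X$ and has edges in both $K$ and $K'$ contains their unique common vertex. So there is at most one such band.

Each remaining band $B$ lies in a single component of $M(J)$. Suppose $M(B)$ is disconnected. Then $B$ is the union of two edge-disjoint subgraphs, each with an edge, that share exactly one vertex. Each boundary cycle of $B$ lies in one of them. The part of $J$ on either side of $B$ attaches only to the corresponding boundary cycle. So the separation extends to $J$, a contradiction.

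**Step 2: some left band and some right band each lie in a quadrant of $e$.**

Spanning trees are feasible, so $r_1(P)\le\rho(P)$ for all $P\subseteq E$. Hence the connectivity function of $M(G)$ satisfies
$$r_1(P)+r_1(E\setminus P)-r_1(E)=r_1(P)+\rho(P^*)-|P|\le\lambda(P).$$
Matroid connectivity functions do not increase under restriction, and they add over direct sums. A band with connected cycle matroid contributes at least one if it has edges both inside and outside $P$. So $P$ splits at most $\lambda(P)$ such bands.

By Lemma 5(i), each of $P_1+e$ and $P_1'+e$ splits at most $w$ of these bands. Since $t>2w+6$, there are a left band contained in a quadrant $Q_1$ and a right band contained in a quadrant $Q_2$. The two quadrants may coincide.

**Step 3: a dimension count.**

Let $C$ and $C'$ be the boundary cycles of these left and right bands that face $e$. Let $I$ be the set of edges lying between $C$ and $C'$, excluding the edges of $C$ and $C'$. Put
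$$Z_i=E\setminus Q_i,\qquad W=I\cap Z_1\cap Z_2 .$$
Then $e\in W$. Let $V_i$ and $V_i^*$ be the projections to $\mathbb F_2^W$ of the binary cycle spaces of $G|Z_i$ and $G^*|Z_i$. We have
$$\dim V_i=|W|-r_1(Z_i)+r_1(Z_i\setminus W),$$
and the same formula with $r_2$ gives $\dim V_i^*$. By (6),
$$\dim V_i+\dim V_i^*=|W|+\nu(Z_i)-\nu(Z_i\setminus W)>|W|\qquad(i=1,2). \tag{9}$$

We claim that $V_1\perp V_2^*$. Let $z\subseteq Z_1$ be an even subgraph of $G$, and let $z'\subseteq Z_2$ be an even subgraph of $G^*$. Let $J_0$ be the plane graph formed by $C$, $C'$ and $I$, with two caps.

Since $z$ has no edge in the left band, all vertices of odd degree in $z\cap I$ lie on $C'$. So adding suitable edges of $C'$ turns $z\cap I$ into an even subgraph of $J_0$.

Since $z'$ has no edge of $C'$, all vertices of $J_0^*$ of odd degree in $z'\cap I$ are faces incident with edges of $C$. The edges of $C$ form a connected subgraph of $J_0^*$, as they are all incident with one cap. So adding suitable edges of $C$ turns $z'\cap I$ into an even subgraph of $J_0^*$.

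An even subgraph of a plane graph and an even subgraph of its dual share an even number of edges. Here the shared edges are exactly $z\cap z'\cap I=z\cap z'\cap W$. This proves the claim.

By symmetry, $V_2\perp V_1^*$. So the four dimensions sum to at most $2|W|$, contradicting (9). ∎

### 5.3 Covering the surface by few balls

Let $R$ be the *radial graph* of $G$. Its vertices are the vertices and faces of $G$, and it has one edge for each corner. It is a bipartite quadrangulation of $\Sigma$ with $n+2-w$ vertices. Its dual is the medial shadow $H$ of $G$. All distances below are measured in $R$.

We use two standard facts about pairwise disjoint noncontractible simple closed curves in $\Sigma$; see [17, Chapter 4]. They fall into at most $3w$ homotopy classes. If a class contains at least two of the curves, then the curves in that class are parallel.

**Lemma 11.** *There is a set $N$ of at most $3w$ vertices of $R$ such that every vertex of $R$ is within distance $d=12L+1$ of $N$.*

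*Proof.* Let $N$ be a maximal set of vertices of $G$ at pairwise distance greater than $12L$. It has the required covering property. To bound its size, we may assume that $|N|\ge2$.

Fix $x\in N$ and choose $y\in N-x$. For $1\le j\le3L$, consider the faces of $G$ at distance less than $2j$ from $x$. They include all faces at $x$ and no face at $y$. Their boundary modulo 2 is an even subgraph of $G$, and all ends of its edges are at distance exactly $2j$ from $x$.

A generic curve from $x$ to $y$ crosses this boundary an odd number of times. So it crosses some cycle $C_j$ of the boundary an odd number of times. The cycles $C_1,\dots,C_{3L}$ are vertex-disjoint.

If $C_j$ is contractible, it bounds a disc containing exactly one of $x$ and $y$. The discs containing $x$ are nested, so there are fewer than $L$ of them by Lemma 10. The same holds for $y$. Hence at least $L$ of the cycles $C_j$ are noncontractible.

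The vertices of these cycles are within distance $6L$ of $x$. So cycles obtained from different members of $N$ are disjoint, and $G$ has at least $L|N|$ disjoint noncontractible cycles. By Lemma 10, each homotopy class contains fewer than $L$ of them. Therefore $|N|\le3w$. ∎

### 5.4 Proof of Theorem 1(b)

Let $\Phi$ be a breadth-first spanning forest of $R$ with root set $N$. Every path in $\Phi$ has length at most $2d$. Delete from $H$ the edges dual to $\Phi$, and call the result $H_0$. Since $\Phi$ has no cycle, $H_0$ is connected. Its cycle rank is
$$\beta=2n-(n+2-w-|N|)-n+1=w+|N|-1,$$
so $1\le\beta<4w$.

Let the *core* of $H_0$ be the graph obtained by repeatedly deleting vertices of degree one. Mark the vertices of degree at least three in the core. If the core is a cycle, mark one of its vertices instead. There are at most $2\beta$ marked vertices, and they divide the core into at most $3\beta$ paths, which may be closed.

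In $H_0$, cut every core edge incident with a marked vertex. What remains is a family of at most $5\beta$ trees covering all the crossings. Each tree is incident with between one and four halves of cut edges.

Fix one of these trees. Take the quadrilaterals of $R$ corresponding to its crossings, and glue them along the sides dual to its edges. This gives a disc containing a tangle of $H$. The ends of the tangle correspond, in cyclic order, to the steps of a closed walk in $R$. Between one and four of these steps use edges outside $\Phi$.

Suppose that two consecutive steps traverse the same edge of $\Phi$ forwards and then backwards. The two corresponding ends are consecutive, and they are the two halves of one edge of $H$. Join them inside the disc, and delete the two steps from the walk. We again have a tangle of $H$, with the same crossings.

Repeat this for as long as possible. The walk then consists of at most four steps outside $\Phi$ and at most four paths in $\Phi$. So the tangle has at most $8d+4$ ends. By Lemma 9, it has at most $\binom{4d+2}2$ crossings. Summing over the trees gives
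$$n\le20w\binom{4d+2}2,\qquad d=96w+349 .$$
Thus $n\le c_0w^3$ for an absolute constant $c_0$.

Finally, take any member of $\mathcal X_k$ and pass to an optimal partial dual. Since $\mu$ is additive over components, each component is critical and optimal. Their Euler genera $w_i$ are positive, and $\sum_i w_i\le k+2$ by Section 3. So the number of edges is at most
$$c_0\sum_i w_i^3\le c_0(k+2)^3 .\qquad∎$$
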